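\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathsf L}
\newcommand{\DD}{\mathsf D}
\newcommand{\dd}{\mathsf d^*}
\newcommand{\rk}{\mathsf r}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\numberwithin{equation}{section}

\begin{document}
\title{Sets of lengths and class groups of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Krull monoid with finite class group $G$ and with prime divisors in all classes. It is conjectured that the system of sets of lengths of $H$ determines $G$, apart from four small groups. We prove that, for every $r$, this conjecture holds for all but finitely many finite abelian groups of rank $r$. No assumption is made on the Davenport constant of $G$ or on the group with which $G$ is compared. The proof combines zero-sum theory with the geometry of numbers.
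\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $H$ be a monoid in which every non-unit is a product of atoms. The set of lengths $\LL(a)$ of an element $a\in H$ records the numbers of factors in all such representations of $a$, and $\mathcal L(H)$ is the family of all these sets. Suppose that $H$ is a Krull monoid with finite class group $G$ and that each class contains a prime divisor, as is the case for the nonzero integers of an algebraic number field. Then $\mathcal L(H)$ equals the system $\mathcal L(G)$ of the monoid of zero-sum sequences over $G$, so the class group determines all sets of lengths. The Characterization Problem concerns the converse. One has $\mathcal L(C_1)=\mathcal L(C_2)$ and $\mathcal L(C_3)=\mathcal L(C_2\oplus C_2)$, and it is conjectured that there are no further coincidences (see \cite[Section 7.3]{GHK} and \cite[Section 6]{Ge16}).

The aim of this paper is to settle the conjecture in every rank, up to finitely many groups. Our main result (Theorem \ref{main}) reads as follows. \emph{For every $r\in\N$ there is an $N(r)\in\N$ such that, if $G$ is a finite abelian group of rank at most $r$ with $|G|\ge N(r)$, and $G'$ is any finite abelian group with $\mathcal L(G')=\mathcal L(G)$, then $G'\cong G$.} On the way we obtain estimates which need no assumption on the order: if $G$ has rank $r$, then $\mathcal L(G)$ determines the rank up to a factor $O(\log 2r)$, and it determines the sum of the invariant factors up to an error which is polynomial in $r$ (Theorem \ref{rank}).

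The conjecture is known for cyclic groups and elementary $2$-groups (\cite[Section 7.3]{GHK}), and Geroldinger and Schmid proved it for groups of rank two (\cite{GS19}). After work by Geroldinger and Zhong (\cite{GZ17,Zh18a,Zh18b}), the case of the groups $C_n^r$ was recently completed by Zhong (\cite{Zh26}). Two kinds of sets of lengths are central in these papers. Long almost arithmetical progressions carry information on the exponent and on the rank. Sets of maximal elasticity, whose long members are the subject of \cite{GZ18}, come from minimal zero-sum sequences whose length is the Davenport constant $\DD(G)$. The latter sets are hard to use in higher rank, because $\DD(G)$ is unknown and can be far from its classical lower bound $1+\dd(G)$. Indeed, Wang showed that the difference is at least $m$ for the group $C_m^{r-4}\oplus C_{3m}^3\oplus C_{6m}$ with $r\ge5$ (\cite[Theorem 3.6]{Wa26}).

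We work with $\dd(G)$ instead of $\DD(G)$. For every finite abelian group, $\dd(G)$ is the maximal length of a sequence whose subsequences have distinct sums, and sequences of almost maximal length are rigid. This is shown in Section \ref{3}, together with an almost sharp bound for zero-sum sequences which are divisible by short atoms only. In Section \ref{4} we see that a sum-freeness condition on a set of lengths forces every realization of this set to contain a long sequence with distinct subsums (Proposition \ref{structure}). In Section \ref{5} we use this to recover first the large invariant factors and then the remaining summand of bounded order.

\section{Background on sets of lengths and zero-sum sequences}\label{2}

For $a,b\in\Z$, we write $[a,b]$ for the set of integers between $a$ and $b$. For a real vector $x$ and a set $I$ of indices, we set $\|x\|=\sum_i|x_i|$ and $x_I=\sum_{i\in I}x_i$. A \emph{sign vector} has entries $\pm1$.

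Let $G$ be a finite abelian group of rank $\rk(G)$. It is convenient to list the invariant factors in \emph{decreasing} order. Thus $G\cong\bigoplus_{i\ge1}C_{n_i}$, where $n_{i+1}\mid n_i$, $n_1=\exp(G)$, and $n_i=1$ precisely for $i>\rk(G)$. We set $\dd(G)=\sum_i(n_i-1)$. A subgroup generated by $j$ elements has order at most $n_1\cdots n_j$. The invariant factors of a second group $G'$ are denoted by $n_i'$.

Our terminology for sequences follows \cite{GHK}. A \emph{sequence} $S$ over $G$ is an element of the free abelian monoid with basis $G$. It has length $|S|$, sum $\sigma(S)$, support $\supp(S)$, and multiplicities $\mathsf v_g(S)$. The zero-sum sequences form a monoid $\mathcal B(G)$, whose atoms are the minimal zero-sum sequences, and $\DD(G)$ is the largest length of an atom. Every sequence of length $\DD(G)$ has a nonempty zero-sum subsequence. For $B\in\mathcal B(G)$, let $\LL(B)$ be the set of all $k$ such that $B$ is a product of $k$ atoms, and let $\mathcal L(G)=\{\LL(B)\mid B\in\mathcal B(G)\}$. A \emph{transfer Krull monoid over $G$} is a monoid $H$ with a weak transfer homomorphism to $\mathcal B(G)$. We only need that $\mathcal L(H)=\mathcal L(G)$ in this case, and that the Krull monoids of the Introduction are examples (\cite[Section 4]{Ge16}).

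An atom $g(-g)$ is called a \emph{pair}. The \emph{defect} of a factorization of $B$ of length $k$ is $\max\LL(B)-k$. If $B=A_1\cdots A_k$ with atoms $A_i\ne0$, then
\begin{equation}\label{excess}
\sum_{i=1}^k(|A_i|-2)=|B|-2k .
\end{equation}
Hence at least $3k-|B|$ of the $A_i$ are pairs, and for $h\ge2$ at most $(|B|-2k)/(h-1)$ of them have length greater than $h$.

For $r\in\N$ and $\Theta\ge1$, we set $\beta_r(\Theta)=\max\{\DD(C_M^r)/M\mid 1\le M\le\Theta\}$. We shall use the following known results.

\begin{lemma}\label{known}
Let $r\in\N$.
\begin{enumerate}
\item We have $\beta_r(\Theta)\le1+r\log\Theta$, and $\beta_r(\Theta)\le c(r)$ for a constant $c(r)$ depending only on $r$.
\item Let $G$ and $G'$ be finite abelian groups with $|G|\ge3$, $\rk(G)=r$, and $\mathcal L(G)=\mathcal L(G')$. If $n_1\ge2r+4$, then $n_1'=n_1$ and $\rk(G')\le n_1/2$. Otherwise $\rk(G')\le2r+2$.
\end{enumerate}
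\end{lemma}

\begin{proof}
1. The first bound follows from $\DD(G)\le n_1(1+\log(|G|/n_1))$, which is due to van Emde Boas and Kruyswijk (see \cite[Theorem 1.1]{AGP}). The second follows from the theorem of Alon and Dubiner (\cite{AD}) that any $c(r)M$ elements of $C_M^r$ contain $M$ elements with sum zero.

2. The set $\Delta_1(G)$ of differences of arbitrarily long almost arithmetical progressions in $\mathcal L(G)$ depends only on $\mathcal L(G)$. By \cite[Theorem 1.1 and Proposition 2.3]{Zh18a}, its maximum is $\max\{r-1,n_1-2\}$ and
\[
[1,r-1]\subset\Delta_1(G)\subset[1,\max\{r-1,\lfloor n_1/2\rfloor-1\}]\cup[n_1-r-1,n_1-2].
\]
The corresponding statements hold for $G'$. If $n_1\ge2r+4$, then $\lfloor n_1/2\rfloor\notin\Delta_1(G)$, whence $\rk(G')\le n_1/2$. The other assertions follow by comparing maxima.
\end{proof}

\section{Distinct subsums and short atoms}\label{3}

Throughout this section, $G$ is a finite abelian group.

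\begin{definition}
A sequence is \emph{injective} if distinct subsequences have distinct sums. A tuple $(g_1,\ldots,g_s)$ of elements of $G$, with $s\in[0,\rk(G)]$, is a \emph{frame} if each $g_i$ has order $n_i$ modulo $\langle g_1,\ldots,g_{i-1}\rangle$. For $x\in\Z^s$, we write $g^x=\prod_{x_i>0}g_i^{x_i}\prod_{x_i<0}(-g_i)^{-x_i}$, and we call $x$ a \emph{relation} if $\sigma(g^x)=0$.
\end{definition}

Let $K$ be the subgroup generated by a frame. An element of maximal order generates a direct summand, so induction on $s$ gives the first two of the following properties.
\begin{itemize}
\item[(F1)] $K\cong\bigoplus_{i\le s}C_{n_i}$, and $G=K\oplus Q$ with $Q\cong\bigoplus_{i>s}C_{n_i}$.
\item[(F2)] If each $x_i$ is restricted to a given interval of $n_i$ consecutive integers, then every element of $K$ equals $\sigma(g^x)$ for exactly one $x$.
\item[(F3)] If $x$ is a relation with $x_i=0$ for all $i>j$, then $n_j$ divides every $x_i$.
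\end{itemize}
For (F3), note that $g_1,\ldots,g_j$ generate a group whose quotient modulo $n_j$-fold multiples is $C_{n_j}^j$.

We need a form of Weyl's inequality (\cite{We49}). Let $x_1\ge\dots\ge x_k>0$ satisfy $x_1\cdots x_j\le n_1\cdots n_j$ for all $j\in[1,k]$. Then $\sum_ix_i\log(n_i/x_i)\ge0$ by partial summation. Since $n_i-x_i\ge x_i\log(n_i/x_i)$ for each $i$, we obtain
\begin{equation}\label{weyl}
\sum_{i=1}^k(n_i-x_i)\ \ge\ n_1-x_1-x_1\log(n_1/x_1)\ \ge\ 0 .
\end{equation}
The first lemma is close in spirit to the determination of the positive diameter of $G$ by Klopsch and Lev (\cite{KL}).

\begin{lemma}\label{injective}
Let $X=\prod_ig_i^{m_i}$ be injective, with distinct $g_i$ and $m_1\ge m_2\ge\dots$, and let $\Lambda=\dd(G)-|X|$.
\begin{enumerate}
\item $\Lambda\ge0$.
\item If $s\in[1,\rk(G)]$ and $n_s>30\Lambda$, then $(g_1,\ldots,g_s)$ is a frame, $(n_i-1)/2\le m_i\le n_i-1$ for all $i\le s$, and $\sum_{i\le s}(n_i-1-m_i)\le\Lambda$.
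\end{enumerate}
\end{lemma}

\begin{proof}
We set $x_i=m_i+1$, where $m_i=0$ for large $i$. Injectivity gives $x_1\cdots x_j\le n_1\cdots n_j$, so 1.\ follows from \eqref{weyl}. If $x_1\le3n_1/4$, then \eqref{weyl} gives $\Lambda\ge(\frac14-\frac34\log\frac43)n_1>n_1/30$. Thus, in the situation of 2., we have $x_1>3n_1/4$. Hence $g_1$ has order $n_1$ and $\langle g_1\rangle=\{ag_1\mid |a|\le m_1\}$. It follows that distinct subsequences of $Xg_1^{-m_1}$ have distinct sums in $G/\langle g_1\rangle$. For this sequence and this group, $\Lambda$ is replaced by $\Lambda-(n_1-1-m_1)$, and we conclude by induction.
\end{proof}

The next proof uses the polynomial argument of Alon, Friedland, and Kalai (\cite{AFK}).

\begin{lemma}\label{rest}
Let $\rk(G)\le r$, let $\Theta\ge1$, and let $s$ be the number of $i$ with $n_i>\Theta$. Let $(g_1,\ldots,g_s)$ be a frame and let $U=Y\prod_{i\le s}g_i^{n_i-t_i}$ be an atom, where $t_i\ge1$ and $\sum_i(t_i-1)\le\Theta$. Then $|Y|\le2\Theta\beta_r(\Theta)$. In particular, $|U|\le\dd(G)+2\Theta\beta_r(\Theta)$.
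\end{lemma}

\begin{proof}
If $s=0$, then $|Y|\le\DD(G)\le\Theta\beta_r(\Theta)$. Let $s\ge1$. There are $M\in\N$ and a prime $p$ with $n_{s+1}\mid M$, $Mp\mid n_s$, and $M\le\Theta<Mp$. We set $b=\lfloor\Theta/M\rfloor+1$ and assume to the contrary that $|Y|>2\Theta\beta_r(\Theta)\ge b\,\DD(G/MG)$. Then $Y$ has a proper subsequence $T_1\cdots T_b$, where each $T_l$ is nonempty with sum in $MG$. By (F1), we can write $-\sigma(T_l)=M\sum_ix_{il}g_i$. The polynomial
\[
P(z)=\prod_{i=1}^s\ \prod_{1\le a\le(t_i-1)/M}\Big(a+\sum_{l=1}^bx_{il}z_l\Big)\in\mathbb F_p[z_1,\ldots,z_b]
\]
has degree less than $b$, whence $\sum_{z\in\{0,1\}^b}(-1)^{\|z\|}P(z)=0$. Since $P(0)\ne0$, there is a nonzero $z\in\{0,1\}^b$ with $P(z)\ne0$. Let $T=\prod_lT_l^{z_l}$ and $-\sigma(T)=\sum_ix_ig_i$ with $x_i\in[0,n_i-1]$. By (F3), $n_i-x_i=Ma_i$ with $a_i\ge1$ and $a_i\equiv-\sum_lx_{il}z_l\pmod p$. Now $P(z)\ne0$ implies that $Ma_i\ge t_i$ for all $i$. So $Tg^x$ is a proper nonempty zero-sum subsequence of $U$, a contradiction.
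\end{proof}

We turn to the geometry of numbers. Minkowski's convex body theorem and the Brunn--Minkowski inequality can be found in \cite{Gr07}. Zonotopes with density conditions on subspaces also occur in the recent work \cite{GGWZ} on $\DD(C_n^r)$.

\begin{lemma}\label{zonotope}
Let $\varphi\colon\Z^d\to G$ be a homomorphism and let $v_1,\ldots,v_N\in\Z^d\setminus\{0\}$. If the zonotope $\{\sum_j\theta_jv_j\mid|\theta_j|\le1/2\}$ contains no nonzero point of $\ker\varphi$, then $N\le2\dd(G)+2d$.
\end{lemma}

\begin{proof}
We construct subspaces $0=F_0\subsetneq F_1\subsetneq\dots$, ending with the span of the $v_j$. Among all subspaces which are spanned by some of the $v_j$ and properly contain $F_{l-1}$, let $F_l$ maximize
\[
\mu_l=|\{j\mid v_j\in F_l\setminus F_{l-1}\}|/d_l,\qquad\text{where }d_l=\dim(F_l/F_{l-1}).
\]
Then $\mu_1\ge\mu_2\ge\dots$. Consider the images in $F_l/F_{l-1}$ of the $\mu_ld_l$ vectors in $F_l\setminus F_{l-1}$. Every subfamily of rank $k$ has at most $\mu_lk$ members. By Edmonds' description of the matroid polytope (\cite{Ed71}), the constant vector $1/\mu_l$ is therefore a convex combination of incidence vectors of bases. So the zonotope of these images is $\mu_l$ times a convex Minkowski combination of parallelepipeds spanned by lattice vectors. By the Brunn--Minkowski inequality, its volume relative to the quotient lattice is at least $\mu_l^{d_l}$.

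The volume of a zonotope is the sum of the absolute determinants of all bases among its generators (\cite{Sh74}). Hence the zonotope of all $v_j\in F_l$ has volume at least $\mu_1^{d_1}\cdots\mu_l^{d_l}$ relative to $\Z^d\cap F_l$. Let $(x_i)$ be the decreasing list in which each $\mu_l/2$ is repeated $d_l$ times. If $j=\dim F_l$, then $\ker\varphi\cap F_l$ has index at most $n_1\cdots n_j$ in $\Z^d\cap F_l$, and Minkowski's theorem yields $x_1\cdots x_j\le n_1\cdots n_j$. This extends to all $j$, because $\sum_{i\le j}\log(n_i/x_i)$ is concave in $j$ between $\dim F_{l-1}$ and $\dim F_l$. Since $N=2\sum_ix_i$, the assertion follows from \eqref{weyl}.
\end{proof}

The point of the following proposition is that it has $\dd(G)$ where the trivial bound has $\DD(G)$.

\begin{proposition}\label{short}
Let $(g_1,\ldots,g_s)$ be a frame generating $K$, and let $w\ge h\ge2$ be integers with $w\ge h(2s+\log_2|G/K|)$. Let $B\in\mathcal B(G)$ be a product of two zero-sum free sequences such that every atom dividing $B$ has length at most $h$. Suppose that $B=B^\circ\prod_{i\le s}(g_i(-g_i))^{p_i}$ with $p_i\ge\max\{n_i/2,4w^5\}$. Then $|B|\le2\dd(G)+10w^5$.
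\end{proposition}

\begin{proof}
We set $M=2w^3$ and $b=(w+2)M\le4w^4$, and we start by setting aside a reserve.

\smallskip
\noindent{\bf A1.} \emph{There is a decomposition $B=R_1\cdots R_bS$ into zero-sum sequences with $|R_a|\le w$ such that, for all $a\in[1,b]$, each term $y$ of $B_a=R_{a+1}\cdots R_bS$ lies in an atom $yT$ with $T\mid R_a$.}

\smallskip
\noindent\emph{Proof of} {\bf A1}. We fix a factorization of $B^\circ$. At step $a$, we choose a maximal family of unused atoms, with one term selected from each, such that the subsets of the selected terms have distinct sums modulo $K$. The family has at most $\log_2|G/K|$ members. Let $R$ be its product and let $R_a=R\prod_i(g_i(-g_i))^h$. If $y$ is a term of another unused atom, then by maximality $-y$ is congruent modulo $K$ to a combination of the selected terms with coefficients $0,\pm1$. The negative of a selected term is the sum of the other terms of its atom. So $B$ has a zero-sum subsequence $yT_0g^x$ with $T_0\mid R$ and $|x_i|\le n_i/2$. It contains an atom through $y$, and this atom has length at most $h$, as required. For $y=\pm g_i$ we take a pair. \qed[Proof of {\bf A1}]

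\smallskip
Let $B_0=B$, and let $\Gamma_a$ be the free abelian group on $\supp(B_a)$ modulo the atoms dividing $B_a$. There are natural maps $\Gamma_{a+1}\to\Gamma_a\to G$. Let $a<b$. By {\bf A1}, every term of $B_a$ is a word of length at most $h$ in the elements of $\supp(R_{a+1})$. Thus $\Gamma_a$ is presented by these at most $w$ generators and by relations of norm at most $h^2$. Let $\Phi_a\subset\Gamma_a$ be generated by the terms of $S$. Its rank is monotone in $a$ and at most $w$. So we can fix $a\in[M,b-1]$ such that $\Phi_a$ and $\Phi_{a-M}$ have the same rank $d$. Then the kernel of $\Phi_a\to\Phi_{a-M}$ is finite.

\smallskip
\noindent{\bf A2.} \emph{Suppose that, in $\Gamma_a\otimes\R$, an element $\gamma\in\Gamma_a$ is a combination of at most $w$ terms of $S$ with coefficients of absolute value at most $1$. Then the image of $\gamma$ in $\Gamma_{a-M}$ is the class of a subsequence of $R_{a-M+1}\cdots R_a$.}

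\smallskip
\noindent\emph{Proof of} {\bf A2}. In the above presentation, an integer vector representing $\gamma$ differs from a real vector of norm at most $wh$ by a real combination of at most $w$ defining relations. Subtracting the integer parts of the coefficients, we represent $\gamma$ by an integer vector of norm at most $wh+wh^2\le M$. If $y\in\supp(R_{a+1})$ and $j\in[a-M+1,a]$, then {\bf A1} provides $T\mid R_j$ such that $T$ and $R_jT^{-1}$ have the classes $-y$ and $y$ in $\Gamma_{a-M}$. We use a different $j$ for each of the at most $M$ summands. \qed[Proof of {\bf A2}]

\smallskip
Let $T_0$ be a zero-sum free subsequence of $S$ whose terms have finite order in $\Gamma_a$. By {\bf A2}, there is a zero-sum subsequence $T_0T$ of $B$ with $|T|\le Mw$. Each atom in a factorization of $T_0T$ meets $T$, whence $|T_0|\le hMw$. Thus at most $2hMw\le4w^5$ terms of $S$ have finite order in $\Gamma_a$.

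We write $\Phi_a$ as the direct sum of $\Z^d$ and its torsion subgroup, and we let $v_1,\ldots,v_N$ be the projections to $\Z^d$ of the other terms of $S$. Their sum is zero, so their zonotope equals $\{\sum_j\theta_jv_j\mid0\le\theta_j\le1\}$. Suppose that $\gamma\in\Z^d$ lies in this zonotope and maps to zero in $G$. Choosing a vertex of the polytope of possible $\theta$, we may suppose that at most $d$ of the $\theta_j$ are not integers. Let $T_0$ consist of the terms with $\theta_j=1$. By {\bf A2}, the image of $\gamma$ in $\Gamma_{a-M}$ is the class of a subsequence $T_0T$ of $B_{a-M}$. This sequence has sum zero, so it is a product of atoms and its class vanishes. Hence $\gamma$ has finite order, that is, $\gamma=0$. Lemma \ref{zonotope} gives $N\le2\dd(G)+2w$, and thus $|B|\le bw+4w^5+N\le2\dd(G)+10w^5$.
\end{proof}

\section{Products of two atoms}\label{4}

\begin{definition}
Let $L\subset\N$ be finite with $\min L=2$, and let $\ell=\max L$ and $E=\ell-L$. We say that $L$ is \emph{$(\mu,\delta,h)$-separated} if $0\le\mu<\delta$, $\delta\in E$, and there are no $e,e',e''\in E$ with
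\[
\mu<e\le\delta+h,\qquad \mu<e'\le\ell-2\delta,\qquad\text{and}\qquad|e+e'-e''|\le\mu .
\]
\end{definition}

This condition is used only through the following observation.

\begin{lemma}\label{separated}
Let $B=RB'$ with zero-sum sequences $R,B'$, and let $\LL(B)$ be $(\mu,\delta,h)$-separated with maximum $\ell$. Let $k\in\LL(B')$ with $k\le\max\{0,\ell-3\delta\}$, and suppose that $\ell-k-e_0$ and $\ell-k-e$ lie in $\LL(R)$, where $e_0\le\mu<e\le\delta+h$. Then $\min\LL(B')\ge k-\mu$.
\end{lemma}

\begin{proof}
If $k-u\in\LL(B')$ with $u>\mu$, then $e$, $e'=e_0+u$, and $e''=e+u$ violate the definition.
\end{proof}

\begin{proposition}\label{structure}
There are an absolute constant $C$ and integers $h(r)$ with the following property. Let $\rk(G)\le r$, let $U,V$ be atoms over $G$ such that $\LL(UV)$ is $(\mu,\delta,h(r))$-separated with maximum $\ell$, and let $\omega=\max\{\delta,\dd(G)-\ell\}$. Then there is an injective sequence $X$ with $X\mid U$, $-X\mid V$, and
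\[
|X|\ge\dd(G)-C(\omega+r^{11}).
\]
\end{proposition}

\begin{proof}
We set $B=UV$ and $h(r)=\lceil10^4c(r)\rceil$. Let $X$ be a longest injective sequence with $X\mid U$ and $-X\mid V$. Assume to the contrary that $\Lambda=\dd(G)-|X|>C(\omega+r^{11})$, where $C$ is sufficiently large. We set
\[
\beta=\beta_r(30\Lambda),\qquad h=\lceil10^4\beta\rceil\le h(r),\qquad w=h\lceil5r\log_2\Lambda\rceil,\qquad\varepsilon=|B|-2\ell .
\]
By Lemma \ref{known}.1, $w=O(r^2\log^2\Lambda)$, whence $h\le w^5\le\Lambda/100$. Lemmas \ref{injective} and \ref{rest}, applied to $U$ and to $V$, show that $\varepsilon\le2\omega+120\Lambda\beta$.

Let $B=A_1\cdots A_{\ell-\delta}$ be a factorization in which precisely $A_1,\ldots,A_{j_0}$ have length at most $h$. By \eqref{excess}, $j_0\ge\ell-\delta-(\varepsilon+2\delta)/(h-1)$. Let $f(j)$ be the least defect of a factorization of $B$ containing $A_1,\ldots,A_j$, so that $f(0)=0$.

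If $f(j_0)\le\mu$, we set $R=\prod_{j>j_0}A_j$. Otherwise, there is a $j<j_0$ with $f(j)\le\mu<f(j+1)$. We take a factorization of defect $f(j)$ containing $A_1,\ldots,A_j$, and let $R$ be a product of at most $h$ of its other atoms such that $A_{j+1}\mid R$. Refactoring $R$ so that $A_{j+1}$ occurs produces a defect between $f(j+1)$ and $\mu+h$. In both cases, after moving up to $3\delta$ further atoms into $R$, Lemma \ref{separated} applies to $B=RB'$ with some
\[
k\ge\ell-4\delta-h-(\varepsilon+2\delta)/(h-1).
\]
We remove atoms of length greater than $h$ from $B'$ as long as possible, and call the remainder $B''$. Every factorization of $B'$ extends to a factorization of $B$ of defect at most $2\mu$. So at most $(\varepsilon+4\mu)/(h-1)$ atoms have been removed, and $\min\LL(B'')\ge\ell-\xi$, where
\[
\xi=6\delta+h+3\varepsilon/h\le7\omega+\Lambda/20 .
\]
In particular, $|B|-|B''|\le\varepsilon+2\xi\le\Lambda^2$. Since $R$ has two lengths, it divides neither $U$ nor $V$. Hence $B''=U''V''$ with proper, and thus zero-sum free, subsequences $U''$ of $U$ and $V''$ of $V$.

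Consider the frame given by Lemma \ref{injective} for the invariant factors $n_i>\Lambda^3$. It generates a subgroup of index at most $\Lambda^{3r}$, and $B''$ contains at least $n_i-1-\Lambda-\Lambda^2\ge n_i/2\ge4w^5$ pairs $g_i(-g_i)$. Proposition \ref{short} gives $|B''|\le2\dd(G)+10w^5$. By \eqref{excess}, the number of pairs in a shortest factorization of $B''$ is at least
\[
3(\ell-\xi)-|B''|\ge\dd(G)-3\omega-3\xi-10w^5>\dd(G)-\Lambda .
\]
The product of these pairs is $X_1(-X_1)$ with $X_1\mid U''$ and $-X_1\mid V''$. By the choice of $X$, the sequence $X_1$ is not injective. So it has distinct subsequences $T,T'$ with disjoint supports and equal sums. An atom $W$ dividing $T(-T')$ has length at least $3$, because $X_1$ is zero-sum free. Replacing $|W|$ pairs by $W(-W)$ shortens the factorization of $B''$, a contradiction.
\end{proof}

Next we construct separated sets. They have the form $\LL(U(-U))$, as do many of the sets used in \cite{GS19,GZ18}. Let $(f_1,\ldots,f_s)$ be a frame of $G$ and let $I\subset[1,s]$. By (F2), there is a unique relation $z$ with $z_k\in[n_k,2n_k-1]$ for $k\in I$ and $z_k\in[0,n_k-1]$ for $k\notin I$. We set
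\[
\hgt(I)=\sum_{k=1}^s\min\{z_k,2n_k-z_k\}.
\]
If the frame consists of independent elements, then $\hgt(I)=n_I$.

\begin{lemma}\label{tests}
Let $(f_1,\ldots,f_s)$ be a frame of $G$ with $s\ge1$ and $\sum_kn_kf_k=0$. Let $t_1,\ldots,t_s\in\N$ have an even sum $u$ with $3u+1<n_s$, and let $\ell=1+\sum_k(n_k-t_k)$. Then
\[
L=\{\ell\}\cup\{2+\hgt(I)-2t_I\mid I\subset[1,s]\}
\]
lies in $\mathcal L(G)$, has maximum $\ell$, and is $(0,u-1,h)$-separated for every $h$.
\end{lemma}

\begin{proof}
The sequence $X=\prod_kf_k^{n_k-t_k}$ is injective, and we let $c=-\sigma(X)$ and $U=cX$. The only atoms dividing $X(-X)$ are pairs. So a factorization of $U(-U)$ consists either of $\ell$ pairs, or of two atoms $cf^x$ and $(-c)f^{-x}$ together with $|X|-\|x\|$ pairs. Here $x$ runs through all vectors with $\sigma(f^x)=\sigma(X)$ and $|x_k|\le n_k-t_k$. By (F3), these are the vectors $(n_k-t_k-z_k)_k$ with $z$ as above, which gives the formula for $L$. The vector $x=(-t_k)_k$ has defect $u-1$. Every positive defect $\|x\|-1$ is congruent modulo $n_s$ to a number $\sum_k\pm t_k-1$. Hence, for positive defects $e,e',e''$, the number $e+e'-e''$ is congruent to an odd integer of absolute value at most $3u+1$, and so it is nonzero.
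\end{proof}

\begin{corollary}\label{dstar}
If $G$ and $G'$ have rank at most $r$ and $\mathcal L(G)\subset\mathcal L(G')$, then $\dd(G)\le\dd(G')+O(r^{13})$ with an absolute implied constant.
\end{corollary}

\begin{proof}
We may suppose that $n_1>7r$. We apply Lemma \ref{tests} to independent elements of the orders $n_k>7r$, with all $t_k=2$. Then $\ell\ge\dd(G)-7r^2$, and $L=\LL(UV)$ for atoms $U,V$ over $G'$. If $\ell\ge\dd(G')$, then Proposition \ref{structure} applies with $\omega\le2r$. Lemmas \ref{injective}, \ref{rest}, and \ref{known}.1 now give $2\ell\le|UV|\le2\dd(G')+O(r^{13})$.
\end{proof}

To bound the rank we use long sets of lengths, which have a large elasticity and a gap after their minimum.

\begin{theorem}\label{rank}
There is an absolute constant $C$ with the following property. Let $H$ and $H'$ be transfer Krull monoids over finite abelian groups $G$ and $G'$, where $|G|\ge3$ and $\rk(G)=r$. If $\mathcal L(H)=\mathcal L(H')$, then
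\[
\rk(G')\le Cr\log(2r)\qquad\text{and}\qquad|\dd(G)-\dd(G')|\le Cr^{14}.
\]
\end{theorem}

\begin{proof}
By Corollary \ref{dstar}, it suffices to bound $r'=\rk(G')$, and we may suppose that $r'\ge18r$. Then $n_1'=n_1\ge r'$ by Lemma \ref{known}.2. Let $(e_1,\ldots,e_{r'})$ be a basis of $G'$ with orders $n_i'$, and let $s\ge1$ be the number of $i$ with $n_i'\ge r'$. Let $U_0=(e_1+\dots+e_{r'})\prod_ie_i^{n_i'-1}$, and let $V_0$ arise from $U_0$ by changing the signs of $e_1,\ldots,e_s$. Extracting all pairs $e_i(-e_i)$ for $i\le s$ and one atom $e_i^{n_i'}$ for each $i>s$, we see that
\[
\max\LL(U_0V_0)\ge D_0:=1+\sum_{i\le s}(n_i'-1)+(r'-s).
\]
We have $D_0>n_1$, and Corollary \ref{dstar} gives $D_0\ge\dd(G)-\omega$ with $0\le\omega=O(r'^{13})$. We set $\gamma=r'/2-1$ and $k_0=\lfloor r'/2\rfloor$.

\smallskip
\noindent{\bf A1.} \emph{For every $k\in\N$, each length of $(U_0V_0)^k$ equals $2k$ or is at least $2k+\gamma$.}

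\smallskip
\noindent\emph{Proof of} {\bf A1}. Consider a factorization in which the $2k$ terms different from all $\pm e_i$ are distributed over $b$ atoms. For each $i$, these atoms contain at most $n_i'-1$ terms $\pm e_i$ each. So the remaining terms $\pm e_i$ form at least $(2k-b)(n_i'-1)/n_i'\ge(2k-b)/2$ atoms, and the length is at least $2k+(2k-b)\gamma$. Suppose that $b=2k$. Then each of the $b$ atoms contains either $n_i'-1$ terms $\pm e_i$ or, if $i\le s$, possibly just one. If the second case occurs $u>0$ times for some $i\le s$, then $u(n_i'-2)$ terms $\pm e_i$ remain, and the number of pairs formed by them is congruent to $-u$ modulo $n_i'$. If $u\le n_i'/2$, there are at least $n_i'/2$ pairs. Otherwise there are at least $u(n_i'-2)/n_i'\ge\gamma$ further atoms. \qed[Proof of {\bf A1}]

\smallskip
\noindent{\bf A2.} \emph{There is an atom $U$ over $G$ with $|U|\ge D_0$ and $|\supp(U)|\ge k_0$, all of whose subsequences with at most $k_0$ distinct terms are injective.}

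\smallskip
\noindent\emph{Proof of} {\bf A2}. Let $\Omega$ be the set of atoms $W$ over $G$ such that, for all $j$, each length of $W^j$ equals $j$ or is at least $j+\gamma$. There are atoms $W_i$ over $G$ with $\LL(W_1\cdots W_{2k})=\LL((U_0V_0)^k)$. Since the maximum of this set is at least $kD_0$, the mean of the numbers $\max\{|W_i|,2\}$ is at least $D_0$. Thus, as $k\to\infty$, some atom of length at least $D_0$ occurs arbitrarily often, and by {\bf A1} it lies in $\Omega$. We regard atoms as vectors of multiplicities and choose a vertex $U$ of the convex hull of $\Omega$ with $|U|\ge D_0$. If $U^j$ is a product of $j$ atoms, then all of them lie in $\Omega$, and hence all of them equal $U$. So every other factorization of $U^j$, where $j\ge2$, has length at least $\gamma+2>k_0$.

Since $|U|>n_1$, the sequence $U^{n_1}$ has more than one factorization. Let $j\ge2$ be minimal such that $U^j$ has a factorization other than $U\cdots U$. No atom $W$ of such a factorization divides $U^{j-1}$, so $\mathsf v_g(W)>(j-1)\mathsf v_g(U)\ge\mathsf v_g(U^j)/2$ for some $g$. Each $g$ serves at most one atom, whence $|\supp(U)|>k_0$. Suppose that $T\ne T'$ are subsequences of $U$ with equal sums and $|\supp(TT')|\le k_0$. Then $UTT'^{-1}$ is not a power of $U$, and $U^2=(UTT'^{-1})(UT'T^{-1})$ yields such a factorization with $j=2$. All the elements $g$ then lie in $\supp(TT')$, a contradiction. \qed[Proof of {\bf A2}]

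\smallskip
Suppose that $\overline G$ is a quotient of $G$ with exponent $n>10^4(k_0^2+\omega)$, and let $k\in[8r,k_0]$. Let $S$ be a sequence over $\overline G$ with $|S|\ge\dd(\overline G)-\omega$ and $|\supp(S)|\ge k$, all of whose subsequences with at most $k$ distinct terms are injective. Then the $k$-th largest multiplicity in $S$ is at most $|\overline G|^{1/k}$. Moreover, $\binom{|\supp(S)|}{\lfloor k/2\rfloor}\le|\overline G|$, whence $|\supp(S)|\le k|\overline G|^{3/k}$. So the $k$ most frequent elements account for all but at most $k|\overline G|^{4/k}\le k\sqrt n\le n/100$ terms of $S$. By Lemma \ref{injective}, the most frequent element $g$ has order $n$ and multiplicity between $(n-1)/2$ and $n-1$. Therefore the other terms of $S$ form a sequence with the same properties over $\overline G/\langle g\rangle$, with $k-1$ in place of $k$.

We start with $(G,U,k_0)$. After at most $r$ steps, we arrive at a group of exponent at most $10^4(k_0^2+\omega)$ which carries an injective sequence with $k_0-r$ distinct terms. Thus $2^{k_0-r}\le(10^4(k_0^2+\omega))^r$. It follows that $r'=O(r\log r')$, and hence $r'=O(r\log 2r)$.
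\end{proof}

\section{Transfer Krull monoids over groups of bounded rank}\label{5}

We fix $r\in\N$ and consider a sequence of pairs $(G,G')$ of finite abelian groups, indexed by a suppressed parameter $\nu\in\N$, such that
\begin{equation}\label{setting}
\mathcal L(G)=\mathcal L(G'),\qquad\rk(G)\le r,\qquad\text{and}\qquad|G|\to\infty .
\end{equation}
We pass to subsequences freely, all statements refer to large $\nu$, and \emph{bounded} means bounded as $\nu\to\infty$. By Lemma \ref{known} and Theorem \ref{rank}, we have $n_1=n_1'$, and $\rk(G')$ and $\dd(G)-\dd(G')$ are bounded. So the roles of $G$ and $G'$ can be interchanged. We may suppose that
\[
G=K\oplus Q,\quad G'=K'\oplus Q',\qquad K\cong C_{n_1}\oplus\dots\oplus C_{n_s},\quad K'\cong C_{n_1'}\oplus\dots\oplus C_{n'_{s'}},
\]
where $s,s',Q,Q'$ do not depend on $\nu$ and $n_s,n'_{s'}\to\infty$. Let $(e_1,\ldots,e_s)$ be a basis of $K$ with orders $n_1,\ldots,n_s$.

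A \emph{test} is a choice of a set $L\in\mathcal L(G)$ for each $\nu$ with the following properties. The cardinality $|L|$ is bounded, $\ell=\max L$ differs from $\dd(G)$ by a bounded amount, and there are constants $\mu,\delta$ such that, for each fixed $h$, the set $L$ is $(\mu,\delta,h)$-separated for large $\nu$.

Given a test, we choose atoms $U,V$ over $G'$ such that $B=UV$ satisfies $\LL(B)=L$. By Proposition \ref{structure} and Lemmas \ref{injective} and \ref{rest}, there is a frame $(g_1,\ldots,g_{s'})$ of $G'$ such that
\[
U=Yg^{p}\qquad\text{and}\qquad V=Y'g^{-p'},
\]
where $n_i'-p_i$, $n_i'-p_i'$, and the length of $J=YY'$ are bounded, and $J$ has no term $\pm g_i$. By (F1), we may suppose that the frame generates $K'$. The terms $\pm g_i$ are called \emph{heavy}, and $\Sigma=\sum_i(p_i+p_i')$ is their number. The terms of $J$ are called \emph{light} and are regarded as distinguishable.

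For $i\in[1,s']$, let $z^{(i)}$ be the relation with $z^{(i)}_i=n_i'$, with $z^{(i)}_j\in[0,n_j'-1]$ for $j<i$, and with $z^{(i)}_j=0$ for $j>i$. Its entries are multiples of $n_i'$, so $z_j^{(i)}<\min\{p_j,p_j'\}$ for $j\ne i$. Since $U$ and $V$ are atoms, it follows that $p_i,p_i'\le n_i'$.

A \emph{block} is a subsequence $T$ of $J$ with $\sigma(T)\in K'$, and a \emph{vector of $T$} is an $x\in\Z^{s'}$ with $\sigma(Tg^x)=0$. We may suppose that $|J|$ and the set of blocks do not depend on $\nu$, and that each block $T$ satisfies one of two alternatives. Either the least norm of a vector of $T$ tends to infinity, or $T$ has a vector $x(T)$ which does not depend on $\nu$. In the second case we call $T$ \emph{tame} and set $\widehat T=Tg^{x(T)}$. By (F3), $x(T)$ is unique. It is additive, and $J$ is tame with $x(J)=p-p'$. If $S$ is a minimal nonempty tame block, then $\widehat S$ is an atom. By \eqref{excess}, a factorization of bounded defect consists of heavy pairs and of the atoms $\widehat T$ belonging to a partition of $J$ into tame blocks.

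We shall use two operations.
\begin{itemize}
\item[(O1)] Let $x$ be a vector of a block $T$ with $|x_i|\le\min\{p_i,p_i'\}$ for all $i$. Then $B$ is the product of $Tg^x$, of $JT^{-1}g^{x(J)-x}$, and of heavy pairs. The first two sequences split into at most $|J|+2s'$ atoms, since an atom in them without light terms contains $n_i'$ copies of some $\pm g_i$. So $B$ has a factorization whose defect differs from $\|x\|$ by at most $|\ell-\Sigma/2|+\|x(J)\|+|J|+2s'$.
\item[(O2)] Let $\widehat T$ be an atom of a factorization of bounded defect, and let $S\ne T$ be a minimal nonempty tame block in $T$. The product of $\widehat T$ and $\|x(S)\|$ suitable heavy pairs equals $\widehat S\cdot(\widehat TS^{-1})g^{-x(S)}$. As $\widehat TS^{-1}$ is zero-sum free, the second factor splits into at most $\|x(S)\|$ atoms. So we can split off $\widehat S$, and the defect increases by an amount in $[0,\|x(S)\|]$.
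\end{itemize}

\begin{lemma}\label{heavy}
Consider a test with $|L|\le\Xi$. There are constants $c_1,c_2$, depending only on $\Xi$, $s'$, and $Q'$, with the following properties.
\begin{enumerate}
\item Any $c_1$ light terms contain a nonempty tame block.
\item $\Sigma\ge2\ell-4\mu-c_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $u=2\Xi+2$. Any $u^{s'}\DD(Q')$ light terms contain $u^{s'}$ disjoint nonempty blocks. Applying (F2) and the pigeonhole principle to their partial products, we find a nonempty block having a vector with $|x_i|\le n_i'/u$ for all $i$. Among $2^{s'}\Xi+1$ disjoint blocks of this kind, there are $\Xi+1$ whose vectors lie in the same orthant. If none of them is tame, then (O1), applied to their partial products, gives $\Xi+1$ distinct lengths, a contradiction.

2. We start with a factorization of defect $\delta$ and apply (O2) repeatedly. We obtain a factorization of defect at least $\delta$ which consists of heavy pairs and of atoms $\widehat S_1,\ldots,\widehat S_b$ with minimal tame blocks $S_j$. By 1., $|S_j|\le c_1$. Let $f(j)$ be the least defect of a factorization containing $\widehat S_1,\ldots,\widehat S_j$. Then $f(0)=0$ and $f(b)\ge\delta$, so $f(j)\le\mu<f(j+1)$ for some $j$. We take a factorization of defect $f(j)$ containing $\widehat S_1,\ldots,\widehat S_j$. Then $\widehat S_{j+1}$ divides a product $R$ of some of its other atoms, namely of boundedly many heavy pairs and at most $c_1$ further atoms. We add $3\delta$ more heavy pairs to $R$ and write $B=RB'$. By Lemma \ref{separated}, every factorization of $B'$, together with the given factorization of $R$, has defect at most $2\mu$. In particular, the construction (O1), carried out in $B'$, shows that all blocks in $B'$ are tame.

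In $B'$ we choose a maximal family of disjoint minimal nonempty blocks $S$ with $\|x(S)\|\ge2$. Let $q=\exp(Q')$. Suppose that $q$ of the remaining light terms of $B'$ are congruent modulo $qG'$ and lie all in $Y$ or all in $Y'$. If $o$ is their order modulo $K'$, then $o$ of them form a minimal block $S$ with $\sigma(S)\in oG'\cap K'=oK'$. Hence $x(S)\in o\Z^{s'}$, and $x(S)\ne0$ because $U$ and $V$ are atoms. Since no light term equals $\pm g_i$, we get $\|x(S)\|\ge2$ also for $o=1$, contrary to maximality. Thus at most $2q|G'/qG'|$ light terms of $B'$ remain.

So $B$ has a factorization of length at least $\ell-2\mu$ in which all but at most $c_1+2q|G'/qG'|$ atoms contain at least two heavy terms. The assertion follows.
\end{proof}

\begin{proposition}\label{large}
Along a subsequence we have $K\cong K'$.
\end{proposition}

\begin{proof}
We start with the following assertion.

\smallskip
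\noindent{\bf A.} \emph{Suppose that $s'\ge2$, and fix for each $\nu$ a frame $(f_1,\ldots,f_s)$ of $G$ with $\sum_kn_kf_k=0$. Then there is a constant $c$ with the following property. Let $t_1,\ldots,t_s\in\N$ have an even sum. For infinitely many $\nu$ there are nonempty sets $I_1,\ldots,I_{s'}\subset[1,s]$ and positive multiples $F_i$ of $n_i'$ such that}
\[
|\hgt(I_i)-F_i|\le c,\qquad 2+\hgt(I_i)-2t_{I_i}\le F_i,\qquad\text{and}\qquad\sum_{i=1}^{s'}t_{I_i}\le\sum_{k=1}^st_k+c .
\]

\noindent\emph{Proof of} {\bf A}. Before choosing the $t_k$, we pass to a subsequence on which, for all $I$ and $i$, the distance from $\hgt(I)$ to $n_i'\Z$ is constant or tends to infinity. Now we use the test of Lemma \ref{tests}, for which $\mu=0$ and $|L|\le2^s+1$. Let $F_i=\|z^{(i)}\|$ and $d_i=2n_i'-p_i-p_i'$. Then $B$ is the product of $Yg^{p-z^{(i)}}$, of $Y'g^{z^{(i)}-p'}$, and of $F_i-d_i$ heavy pairs. The first sequence consists of a proper subsequence of $U$ and of $n_i'-p_i$ terms $-g_i$, so it splits into at most $n_i'-p_i$ atoms. Likewise, the second splits into at most $n_i'-p_i'$ atoms. Thus $L$ meets $[F_i-d_i,F_i]$. Since $s'\ge2$, we have $F_i\le\sum_{j\le s'}n_j'-n'_{s'}<\ell$. Hence
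\[
F_i-d_i\le2+\hgt(I_i)-2t_{I_i}\le F_i
\]
for some $I_i$, which is nonempty because $F_i\to\infty$. So $|\hgt(I_i)-F_i|$ is bounded, and therefore it is one of the constants fixed at the beginning. Finally, by Lemma \ref{heavy}.2, $\sum_id_i$ exceeds $2\sum_kt_k$ by at most a constant which does not depend on the $t_k$. Summing over $i$ gives the last inequality. \qed[Proof of {\bf A}]

\smallskip
In each application of {\bf A}, let $t$ be an even integer with $t>c+2$. We first use the frame $(e_1,\ldots,e_s)$. Taking all $t_k=t$, we get $s'\le s$, which is trivial if $s'=1$. By symmetry, $s=s'$, and since $n_1=n_1'$ we may suppose that $s\ge2$.

Let $j\in[2,s]$, and consider the weights
\begin{equation}\label{weights}
t_k=2t\ \text{ for }k<j,\qquad t_k=t\ \text{ for }k\ge j .
\end{equation}
Their sum is $(s+j-1)t$, so by {\bf A} we cannot have $t_{I_i}\ge2t$ for all $i\le j$. Thus $I_i=\{k\}$ for some $i\le j\le k$, and hence $n_j'\le F_i\le n_j+c$. By symmetry, we may suppose that all differences $n_j-n_j'$ are constant. Assume to the contrary that one of them is nonzero, and let $j\in[2,s]$ be the first such index. Then $\gcd(n_j,n_j')$ is bounded, and $n_j'$ divides $n_k$ for all $k<j$.

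\smallskip
\noindent CASE 1: $j<s$.

Let $a$ be a multiple of $n_j$. We set $a_k=0$ for $k<j$, $a_k=a$ for $k\in[j,s-1]$, and $a_s=-(s-j)a$. The elements $f_k=e_k+(a_k/n_k)e_1$ form a frame with $\sum_kn_kf_k=0$. For $k\ge j$ we have $\hgt(\{k\})\equiv n_k-a_k\pmod{n_j'}$. Only $O(\sqrt{n_j'})$ residue classes of $a$ modulo $n_j'$ bring one of these numbers within $\sqrt{n_j'}$ of $n_j'\Z$, whereas $n_j'/\gcd(n_j,n_j')$ classes are available. We choose $a$ outside the former classes and apply {\bf A} to this frame with the weights \eqref{weights}. As before, $I_i=\{k\}$ for some $i\le j\le k$. Since $n_j'\mid F_i$, this contradicts $|\hgt(I_i)-F_i|\le c$.

\smallskip
\noindent CASE 2: $j=s$.

By symmetry we may suppose that $n_s>n_s'$. We use the frame $(e_1,\ldots,e_s)$ with $t_1=t+1$, $t_s=1$, and $t_k=t$ otherwise. For $i<s$, we have $F_i\ge n_{s-1}\ge\operatorname{lcm}(n_s,n_s')\ge2n_s$, whence $I_i\ne\{s\}$ and $t_{I_i}\ge t$. Thus $t_{I_s}\le c+2<t$, which means that $I_s=\{s\}$. Now $|n_s-F_s|\le c$ implies that $F_s=n_s'$, and the second inequality in {\bf A} reads $n_s\le n_s'$, a contradiction.
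\end{proof}

It remains to compare $Q$ and $Q'$. For this we encode the zero-sum subsets of a long sequence over $Q$ in a single set of lengths.

\begin{proposition}\label{small}
If $K\cong K'$ for all $\nu$, then $Q$ is isomorphic to a subgroup of $Q'$.
\end{proposition}

\begin{proof}
We may suppose that $Q\ne0$, say with basis $(h_1,\ldots,h_\rho)$. We set $m=n_s$, $q=\exp(Q')$, $D=\DD(Q'\oplus Q'\oplus Q')$, and $P=10qD$. Let $N$ be a large multiple of $\rho\exp(Q)$. We divide $[1,N]$ into $\rho$ parts of equal size and set $h(k)=h_j$ for $k$ in the $j$-th part. The family
\[
\mathcal M=\Big\{M\subset[1,N]\ \Big|\ \sum_{k\in M}h(k)=h_1\Big\}
\]
has at least $2^{N-\dd(Q)}$ members, if the basis is chosen according to the invariant factors. Let $t\in\N$ be large in terms of $N$, and set
\[
\kappa=t^{1/4},\qquad\tau_k=P^kt\ \ (k\in[1,N]),\qquad\alpha_i=5^it^3\ \ (i\in[1,s]),\qquad\alpha=\sum_i\alpha_i .
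\]
The parameters are chosen in the order $N,t,\nu$. In this proof, implied constants may depend on $N$, but not on $t$ or $\nu$. A nontrivial integer combination of the $\tau_k$ with coefficients of absolute value at most $P/2$ has absolute value at least $t$. We refer to this as the \emph{independence} of the $\tau_k$.

Let $c=e_1+\dots+e_s$, $u_k=h(k)+\tau_ke_1$, $v=h_1+\sum_i\alpha_ie_i$, and $v'=-v-c$. Then
\[
U_0=c\,u_1\cdots u_N\,e_1^{n_1-1-\|\tau\|}\prod_{i=2}^se_i^{n_i-1}\qquad\text{and}\qquad V_0=vv'\prod_{i=1}^s(-e_i)^{n_i-1}
\]
are atoms over $G$, and we set $L=\LL(U_0V_0)$.

\smallskip
\noindent{\bf A1.} \emph{The sets $L$ form a test with $|L|=O(1)$, $\mu=O(1)$, and $\ell=\sum_{i\le s}n_i+O(t)$. Moreover:}
\begin{itemize}
\item[(a)] \emph{Every defect equals $n_I+\sum_i\zeta_i\alpha_i+O(t)$, where $I\subset[1,s]$, $\zeta\in\{0,\pm1\}^s$, and either $\zeta=0$ or $I=\{i\mid\zeta_i\ne1\}$.}
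\item[(b)] \emph{Every bounded defect is at most $\mu$ or equals $\alpha-\tau_M+O(1)$ for some $M\in\mathcal M$, and every $M\in\mathcal M$ occurs.}
\end{itemize}

\noindent\emph{Proof of} {\bf A1}. We call the $N+3$ terms $c,u_k,v,v'$ marked. Atoms without marked terms are pairs. Hence the defect of a factorization is $\sum_iP_i+O(1)$, where $P_i<n_i$ is the number of unmarked terms $e_i$ in the atoms with marked terms. These atoms also contain $P_i+O(t)$ terms $-e_i$. In each of them, the signed number of terms $\pm e_i$ has absolute value less than $n_i$ and is determined modulo $n_i$ by the marked terms. This gives the estimates for $|L|$ and $\ell$.

If $v$ and $v'$ lie in the same atom, then each $P_i$ is at most $1$ or equals $n_i+O(t)$. Otherwise, each $P_i$ equals $\alpha_i$, $n_i-\alpha_i$, or $n_i$, up to $O(t)$. This proves (a). In the second case, if the defect is bounded, then $\sum_iP_i=\alpha-\tau_M+O(1)$, where $M$ is the set of all $k$ such that $u_k$ lies in the atom of $v'$. This set belongs to $\mathcal M$. Conversely, given $M\in\mathcal M$, we complete $v'\prod_{k\in M}u_k$ to a zero-sum sequence by terms $e_i$, and the other marked terms by terms $-e_i$. This proves (b).

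Let $\delta=\alpha+O(t)$ be a defect, which we may suppose to be constant in $\nu$. Suppose that $e,e',e''$ violate separation. Then $e=\alpha+O(t)$. If $(I',\zeta')$ and $(I'',\zeta'')$ belong to $e'$ and $e''$, then $n_{I'}=n_{I''}$ and $\zeta_i''=\zeta_i'+1$ for all $i$. If $\zeta'=0$, then $I''=I'=\emptyset$ and $e'\le\mu$. Otherwise $I'=[1,s]$ and $e'>\ell-2\delta$. Both are excluded. \qed[Proof of {\bf A1}]

\smallskip
We now consider a realization $B$ over $G'$. By Lemma \ref{heavy}.2, the largest of the numbers $n_i-p_i$ and $n_i-p_i'$ is $\theta=O(t)$. By Lemmas \ref{rest} and \ref{known}.1, $|J|=O(t)$. So the error in (O1) is $O(t)$, and every tame block $T$ is either \emph{small}, with $\|x(T)\|=O(t)$, or \emph{special}, with $\|x(T)\|=\alpha+O(t)$. Disjoint unions and differences of small blocks have norm $O(t^2)$, so they are small. A partition of $J$ into tame blocks $T$ yields the defect $\frac12\sum_T\|x(T)\|+O(t)$. Hence it has either no or exactly two special blocks.

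For a block $T$ and a sign vector $\epsilon$, let $x^\epsilon$ be the vector of $T$ with $-\theta\le\epsilon_ix_i^\epsilon<n_i-\theta$ for all $i$. Then (O1) applies to $x^\epsilon$, and $\|x^\epsilon\|=\langle\epsilon,x^\epsilon\rangle+O(t)$. By (a), there is an integer $\chi_\epsilon(T)$ of absolute value at most $a:=\alpha/t^3$ such that every vector $x$ of $T$ satisfies
\begin{equation}\label{charge}
\langle\epsilon,x\rangle\equiv\chi_\epsilon(T)t^3+O(t)\pmod m .
\end{equation}

\noindent{\bf A2.} \emph{If $T$ is special, then all entries of $x(T)$ have absolute value at least $t^3$. Moreover, $\chi_\epsilon(T)=a$ if and only if $T$ is special and $x(T)$ has sign vector $\epsilon$.}

\smallskip
\noindent\emph{Proof of} {\bf A2}. Let $x=x(T)$ and assume that $|x_j|<t^3$. We choose signs with $\epsilon_ix_i\le0$, and a vector $x^*$ of $T$ with $|x_j^*|\le n_j/2$ and $-\theta\le\epsilon_ix_i^*<n_i-\theta$ for $i\ne j$. Modulo $m$, the number $\|x^*\|$ is within $2t^3+O(t)$ of $-\alpha$. By (O1) and (a), this forces $\zeta_i=-1$ for all $i$. So $\|x^*\|=\sum_{i\le s}n_i-\alpha+O(t)$, a contradiction to $|x_j^*|\le n_j/2$.

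If $\chi_\epsilon(T)=a$, then (a) gives $\|x^\epsilon\|=\alpha+O(t)$. So $T$ is special with $x(T)=x^\epsilon$, and its sign vector is $\epsilon$ by the first part. The converse is clear. \qed[Proof of {\bf A2}]

\smallskip
The light terms may be so numerous that they blur the numbers $\tau_M$. We therefore freeze most of them.

\smallskip
\noindent{\bf A3.} \emph{There are disjoint minimal tame blocks $S_1,\ldots,S_l$, all small, such that $J^*=J(S_1\cdots S_l)^{-1}$ has at most $\kappa$ terms and, for every $M\in\mathcal M$, there is a factorization $z_M$ of defect $\alpha-\tau_M+O(1)$ containing $\widehat S_1,\ldots,\widehat S_l$.}

\smallskip
\noindent\emph{Proof of} {\bf A3}. We start with $l=0$ and show that a block can be added as long as $|J^*|>\kappa$. In $z_M$, each light term has one of three positions: the first special block, the second special block, or a small block. At least $3^{-|\mathcal M|}\kappa$ terms of $J^*$ share their position in every $z_M$. By Lemma \ref{heavy}.1, they contain at least a constant multiple of $\kappa$ disjoint minimal tame blocks which are small and whose vectors lie in one orthant. The union of these blocks is small, so one of them, say $S$, satisfies $\|x(S)\|=O(t/\kappa)$.

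If $S$ lies in a special block of $z_M$, then we split off $\widehat S$ by (O2). Otherwise, let $W$ be the product of $\|x(S)\|$ suitable heavy pairs and of all atoms of $z_M$ belonging to small blocks in $J^*$. Then $\widehat S\mid W$, and we refactor $W$ accordingly. Any two lengths of $W$ differ by at most $\mu$. Indeed, if we merge the two special blocks of $z_M$ into one small block, then every factorization of $W$ yields a defect $O(t^2)$, and this is at most $\mu$ by (b).

In both cases the defect of $z_M$ changes by $O(t/\kappa)$. By (b) and independence, it is still $\alpha-\tau_M+O(1)$, with the implied constant of (b). \qed[Proof of {\bf A3}]

\smallskip
Together with $\widehat S_1,\ldots,\widehat S_l$, a partition of $J^*$ into tame blocks $T$ yields the defect $\frac12\sum_T\|x(T)\|-c_0+O(\kappa)$, however the sequences $\widehat T$ are factored. Here $c_0$ does not depend on the partition. If all blocks are small, then the defect is $O(1)$. We set $d=x(J^*)$ and choose a sign vector $\eta$ with $\langle\eta,d\rangle=\|d\|$. The trivial partition shows that $c_0=\frac12\|d\|+O(\kappa)$. For a small block $T$ in $J^*$, we obtain $\|x(T)\|+\|d-x(T)\|=\|d\|+O(\kappa)$, and hence
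\begin{equation}\label{linear}
\|x(T)\|=\langle\eta,x(T)\rangle+O(\kappa).
\end{equation}

An \emph{arrangement} is a map $\pi$ from the terms of $J^*$ to $\{0,1,2\}$ whose fibres $T_0,T_1,T_2$ are blocks. It has \emph{type $\epsilon$} if $T_1$ and $T_2$ are special with sign vectors $\epsilon$ and $-\epsilon$. Then $T_0$ is small, and by (b) and \eqref{linear} there is a unique $M(\pi)\in\mathcal M$ with
\begin{equation}\label{value}
\langle\eta,x(T_0)\rangle+\langle\epsilon,x(T_1)\rangle-\langle\epsilon,x(T_2)\rangle-\|d\|=2\alpha-2\tau_{M(\pi)}+O(\kappa).
\end{equation}
The vectors of the two special blocks of $z_M$ have sum $O(t)$, so their signs are opposite by {\bf A2}. Merging the small blocks of $z_M$ in $J^*$ changes the defect by $O(\kappa^2)$, in view of \eqref{linear}. This gives an arrangement $\pi$ with $M(\pi)=M$. So we can fix a type $\epsilon$ whose arrangements realize at least $2^{N-\dd(Q)-s}$ sets $M$. We also fix an arrangement $\pi_0$ of this type.

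An \emph{item} is a pair $(y,b)$, where $y$ is a term of $J^*$ and $b\in\{0,1,2\}\setminus\{\pi_0(y)\}$. Its \emph{kind} is the triple $(y+K',\pi_0(y),b)$. A \emph{move} is a set of items with distinct terms such that sending each $y$ to its position $b$ turns $\pi_0$ into an arrangement. This is a zero-sum condition in $(G'/K')^3$. So every move is a disjoint union of moves with at most $D$ items, and any $q$ items of one kind form a move. Moves are called disjoint if they have no term in common.

Consider the integer $\chi_\epsilon(T_1)+\chi_{-\epsilon}(T_2)\in[-2a,2a]$. By {\bf A2}, it equals $2a$ precisely for arrangements of type $\epsilon$. By \eqref{charge}, its changes under disjoint moves add up. Hence a maximal family of disjoint moves, each having at most $D$ items and destroying the type, has at most $4a$ members. We call their terms \emph{exceptional}. If fewer than $5q$ of the other terms share a given class modulo $K'$ and a given value of $\pi_0$, then we call these exceptional as well. The number of exceptional terms is at most $c_3=4aD+15q|Q'|$, which does not depend on $N$.

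From now on, items and moves involve only non-exceptional terms. Then every move $\mathfrak m$ leads to an arrangement $\pi$ of type $\epsilon$, and we set $w(\mathfrak m)=\mathbf 1_{M(\pi)}-\mathbf 1_{M(\pi_0)}\in\Z^N$. For a light term $y$, let $-\sum_i\xi_i(y)g_i$ be its component in $K'$, with $\xi(y)$ taken modulo $m$. We set $(\lambda_0,\lambda_1,\lambda_2)=(\eta,\epsilon,-\epsilon)$ and $\psi(y,b)=\langle\lambda_b-\lambda_{\pi_0(y)},\xi(y)\rangle$. By \eqref{value}, every arrangement $\pi$ of type $\epsilon$ satisfies
\begin{equation}\label{psi}
\sum_{y}\psi(y,\pi(y))\equiv-2\big(\tau_{M(\pi)}-\tau_{M(\pi_0)}\big)+O(\kappa)\pmod m ,
\end{equation}
where the sum runs over all terms of $J^*$.

\smallskip
\noindent{\bf A4.} \emph{There are vectors $w(\iota)\in\Z^N$, one for each item $\iota$, such that $w(\mathfrak m)=\sum_{\iota\in\mathfrak m}w(\iota)$ for all moves and}
\begin{equation}\label{item}
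q\psi(\iota)\equiv-2q\langle\tau,w(\iota)\rangle+O(\kappa)\pmod m .
\end{equation}
\emph{For each $k\in[1,N]$, the nonzero entries $w_k(\iota)$ are all equal to $1$ or all equal to $-1$, and they belong to items of a single term.}

\smallskip
\noindent\emph{Proof of} {\bf A4}. Given $\iota$, let $\mathfrak m$ consist of $q$ other items of its kind, and let $\mathfrak m_1,\ldots,\mathfrak m_q$ arise by replacing one of them by $\iota$. We define $qw(\iota)=\sum_jw(\mathfrak m_j)-(q-1)w(\mathfrak m)$. This is an integer vector with entries of absolute value less than $2q$, and \eqref{item} follows from \eqref{psi}. By \eqref{psi}, \eqref{item}, and independence, $w$ is additive on two disjoint moves, and the sum formula holds for moves with at most $D$ items. Hence it holds for all moves.

We fix $k$. On moves, $w_k$ takes only the values $0$ and $\zeta$, where $\zeta=-1$ if $k\in M(\pi_0)$ and $\zeta=1$ otherwise. So it cannot be nonzero on two disjoint moves. After deleting at most $q$ items from a given kind, $w_k$ therefore vanishes on all $q$-subsets of the remaining items. There are at least $4q$ of these, so $w_k$ vanishes on each of them. Completing an item to a move by $q-1$ such items, we get $w_k(\iota)\in\{0,\zeta\}$. Two items with different terms can be completed in this way to disjoint moves, so $w_k$ vanishes on one of them. \qed[Proof of {\bf A4}]

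\smallskip
We set $w(y,\pi_0(y))=0$ and say that $k$ \emph{belongs to} $y$ if $w_k(y,b)\ne0$ for some $b$. If $j$ indices belong to $y$, then $w(y,\cdot)$ takes at most $\min\{3,2^j\}$ values. By \eqref{psi}, \eqref{item}, and $\kappa^2=o(t)$, the set $M(\pi)$ is determined by the positions of the exceptional terms and by the vectors $w(y,\pi(y))$ of the other terms. Let $N_1$ be the number of terms to which exactly one index belongs. Then
\[
2^{N-\dd(Q)-s}\le3^{c_3}\,2^{N_1}\,3^{(N-N_1)/2}.
\]
Since $\sqrt3<2$, the difference $N-N_1$ is bounded independently of $N$.

As $N$ is large, we can now choose, for each $j\in[1,\rho]$, a set $Y_j$ of $q$ terms with the following properties. Exactly one index $k(y)$ belongs to each $y\in Y_j$, and $h(k(y))=h_j$. Moreover, the class $h_j'=y+K'$, the value $\pi_0(y)$, and the function $b\mapsto w_{k(y)}(y,b)$ are the same for all $y\in Y_j$. This function is not constant, so $\zeta_{j,b}=w_{k(y)}(y,b)-w_{k(y)}(y,0)$ equals $\pm1$ for some $b\in\{1,2\}$.

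Starting from $\pi_0$ and sending all terms of all $Y_j$ to position $0$, we obtain an arrangement $\pi_1$. Suppose that $\sum_jx_jh_j'=0$ with $x_j\in[0,q]$, and let $b\in\{1,2\}$. Starting from $\pi_1$ and sending $x_j$ terms of each $Y_j$ to position $b$, we obtain an arrangement $\pi_2$. Both have type $\epsilon$. Since $M(\pi_1)$ and $M(\pi_2)$ lie in $\mathcal M$, {\bf A4} implies that $\sum_j\zeta_{j,b}x_jh_j=0$. The $h_j$ are independent, so $x_jh_j=0$ for all $j$. In particular, $qh_j=0$ for all $j$. Thus $h_j'\mapsto h_j$ defines an epimorphism from a subgroup of $G'/K'\cong Q'$ onto $Q$, and hence $Q$ embeds into $Q'$.
\end{proof}

\begin{theorem}\label{main}
For every $r\in\N$ there is an $N(r)\in\N$ with the following property. Let $H$ and $H'$ be transfer Krull monoids over finite abelian groups $G$ and $G'$, where $\rk(G)\le r$ and $|G|\ge N(r)$. Then $\mathcal L(H)=\mathcal L(H')$ if and only if $G\cong G'$.
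\end{theorem}

\begin{proof}
We have $\mathcal L(H)=\mathcal L(G)$ and $\mathcal L(H')=\mathcal L(G')$. If there is no such $N(r)$, then there is a sequence as in \eqref{setting} with $G\not\cong G'$ for all $\nu$. By Proposition \ref{large}, we may suppose that $K\cong K'$. Proposition \ref{small}, applied in both directions, shows that $Q\cong Q'$. Thus $G\cong G'$, a contradiction.
\end{proof}

\begin{corollary}
Let $\mathcal O$ and $\mathcal O'$ be the rings of integers of two algebraic number fields. Suppose that the class group of $\mathcal O$ can be generated by $r$ elements and has order at least $N(r)$. Then $\mathcal O$ and $\mathcal O'$ have the same sets of lengths if and only if their class groups are isomorphic.
\end{corollary}

\begin{proof}
The nonzero elements of a ring of integers form a Krull monoid with finite class group and with prime divisors in all classes. So Theorem \ref{main} applies.
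\end{proof}

We close by saying what remains open. Since Section \ref{5} argues along sequences, it gives no explicit value for $N(r)$. The Characterization Problem is thus reduced, in each rank $r\ge3$, to a finite set of groups which we have not determined. The conjecture predicts that this set is empty.

\end{document}
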